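\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bfseries A Short Proof of EFX Existence on Some Multi-graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In fair division on a multi-graph, the vertices are agents, the edges are goods, and an agent cares only about its incident edges. Bhaskar and Pandit (``EFX Allocations on Some Multi-graph Classes'', 2024) prove that a $t$-coloured multi-graph of girth at least $2t-1$ has an EFX allocation when the valuations are cancellable, and that one can be found in polynomial time.

We give a short, self-contained proof of this theorem. Each agent acts once: it keeps the best of the bundles in front of it, and passes one bundle to each neighbour of higher colour. The girth condition determines the route taken by every good, and the EFX property can then be read off the final allocation in two cases. The same argument gives existence for all monotone valuations, and so also yields their theorems on bipartite multi-graphs and multi-trees.
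\end{abstract}

\section{Introduction}

Indivisible goods cannot always be divided without envy. An allocation is \emph{envy-free up to any good}, or EFX, if no agent prefers a proper subset of another agent's bundle to its own~\cite{CKM+19}. Plaut and Roughgarden~\cite{PR20} obtain such allocations for identical agents and for two agents. For many agents with different valuations, one of the most productive settings has been that of Christodoulou et al.~\cite{CFKS23}, where the goods are the edges of a graph and matter only to their end-points. They prove existence for simple graphs, and ask about multi-graphs.

Bipartite multi-graphs were settled independently in three papers~\cite{ADK+26,BP24,SS25}. Among these, Bhaskar and Pandit~\cite{BP24} go on to handle cancellable valuations on any multi-graph of girth at least $2t-1$ that is given with a $t$-colouring. This is the theorem we reprove. It has since been extended to triangle-free multi-graphs with monotone valuations~\cite{AAMM25}, and to all multi-graphs with cancellable valuations~\cite{AAM+26}. Our aim is a simpler proof, and we claim no new class of instances.

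\subsection{Our contribution}

We give a single one-pass algorithm, which shows the following for any properly $t$-coloured multi-graph of girth at least $2t-1$ (Theorem~\ref{thm:main}).

\begin{enumerate}
    \item For monotone valuations, an EFX allocation exists.
    \item For cancellable valuations, an EFX allocation can be computed in polynomial time.
\end{enumerate}

The second statement is the main theorem of~\cite{BP24}. The other two theorems of that paper, on bipartite multi-graphs and on multi-trees with monotone valuations, are contained in the case $t=2$.

The idea is to direct each edge towards the higher colour, and to send exactly one parcel of goods along each resulting arc. Because of the girth condition, at most one directed path leads from an agent $z$ to an agent $x$. If there is such a path, then everything that $z$ values in $x$'s bundle comes from a single parcel, which $z$ saw and declined. If there is none, then $z$ is protected by having been the cutter in cut-and-choose.

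\subsection{Comparison to earlier proofs}

The closest work is that of Bhaskar and Pandit~\cite{BP24}, and our algorithm is a pared-down form of theirs. Three ideas come from them: agents are processed in order of colour, the end-point of higher colour cuts, and an agent that takes a neighbour's preferred half hands that neighbour its other goods. Their analysis tracks the envy in each intermediate allocation, and the distance each good has moved. It takes four claims, a proposition and a lemma, and four inductions over the run of the algorithm in all. We reduce the three branches of their algorithm to one optional swap, and replace this analysis by the uniqueness of directed paths. We never examine a partial allocation. Further, cancellability plays no part in our proof of the EFX property, so their separate algorithm for multi-trees, which resolves envy cycles, is not needed.

The later proofs cover more multi-graphs, and do more work. Sgouritsa and Sotiriou~\cite{SS25} treat monotone valuations on bipartite multi-graphs and on those of girth at least $6$, which leaves out the case of $t=3$ and girth $5$. They construct a partial allocation, improve it repeatedly, and then place the remaining goods. The proof for triangle-free multi-graphs~\cite{AAMM25} also has three phases, the first of which maintains seven invariants in order to keep envy paths short. The proof for all multi-graphs~\cite{AAM+26} uses two partitions for each pair of agents, reroutes bundles along envy paths, and ends with a case analysis of the envy graph.\footnote{Lianeas et al.~\cite{LSS26} report a second, concurrent proof for all multi-graphs, which we have not seen.} Our proof has no envy graph, no improvement loop and no completion phase.

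The remaining ingredients are credited where they appear, and are proved in full.

\section{Notation and Preliminaries}

\paragraph{Multi-graphs.} Let $G=(V,E)$ be a finite multi-graph without loops. We write $E_u$ for the edges incident to $u$, and $E_{u,w}$ for the edges joining $u$ and $w$. The \emph{skeleton} of $G$ is the simple graph in which $u$ and $w$ are adjacent when $E_{u,w}\neq\emptyset$. The \emph{girth} of $G$ is the length of a shortest cycle in the skeleton, and is infinite if there is no cycle.

\paragraph{Fair division.} Vertices are agents and edges are goods. Agent $u$ has a valuation $v_u:2^E\to\mathbb{Z}_+$ with $v_u(S)=v_u(S\cap E_u)$ for all $S\subseteq E$. Algorithms access the valuations through value queries. An \emph{allocation} is a partition $(A_u)_{u\in V}$ of all of $E$; throughout, the parts of a partition may be empty. The allocation is \emph{EFX} if $v_z(A_z)\ge v_z(A_x\setminus\{g\})$ for all distinct agents $z,x$ and all $g\in A_x$.

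\paragraph{Valuation functions.} All valuations are \emph{monotone}: $v(S)\le v(T)$ for $S\subseteq T$. A monotone valuation is \emph{cancellable}~\cite{BCFF22} if
\begin{equation}\label{eq:cancel}
v(S)\le v(T) \quad\Longrightarrow\quad v(S\cup R)\le v(T\cup R) \qquad\text{whenever } R\cap(S\cup T)=\emptyset .
\end{equation}
The usual definition asks this for $|R|=1$, and is equivalent, as the goods of $R$ can be added one at a time.

\paragraph{Cuts.} A \emph{cut} of a set $S$ for a valuation $v$ is a partition of $S$ into two \emph{halves} $X,Y$ such that $v(X\setminus\{g\})\le v(Y)$ for all $g\in X$, and $v(Y\setminus\{g\})\le v(X)$ for all $g\in Y$. The next fact is due to Plaut and Roughgarden~\cite{PR20} for existence, and to Goldberg, H{\o}gh and Hollender~\cite{GHH23} for computation. It is used as a black box in~\cite{BP24}; we recall the standard proofs.

\begin{proposition}\label{prop:cut}
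Every set $S$ has a cut for every monotone valuation $v$. If $v$ is cancellable, a cut can be found in polynomial time.
\end{proposition}

\begin{proof}
Among partitions $(X,Y)$ of $S$ with $v(X)\le v(Y)$, choose one that maximises $(v(X),|X|)$ lexicographically. If $v(Y\setminus\{g\})>v(X)$ for some $g\in Y$, then both parts of $(X\cup\{g\},Y\setminus\{g\})$ beat $X$ in this order, a contradiction. So $(X,Y)$ is a cut.

For cancellable $v$, start with two empty halves, take the goods in nonincreasing order of $v(\{g\})$, and add each to a half of least current value. Suppose $g$ is added to the half $X$ of a cut $(X,Y)$. Deleting any one good from $X\cup\{g\}$ leaves value at most $v(X)\le v(Y)$, by~\eqref{eq:cancel} and the order of the goods. Deleting any one good from $Y$ leaves value at most $v(X)\le v(X\cup\{g\})$. So we still have a cut.
\end{proof}

\section{EFX Allocations in Singly Connected Multi-graphs}
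\label{sec:single}

In this section we assume that the edges of the skeleton have been directed so that
\begin{equation}\tag{$*$}\label{eq:single}
\text{there is no directed cycle, and at most one directed path from any vertex to any other.}
\end{equation}
Digraphs with the second property are called \emph{singly connected}. We write $u\to w$ for an arc.

\paragraph{Light and heavy halves.} For each arc $u\to w$, fix a cut of $E_{u,w}$ for the valuation $v_w$. Each agent $w$ now selects one half from each of its incoming arcs, so that the union $M_w$ of the selected halves has the \emph{least} possible value under $v_w$.\footnote{Unions of one half per neighbour also appear in~\cite{SS25}, where agents take most valuable such unions. Fixing a least valuable one at the outset is what lets us do without cancellability.} Call the selected half of $E_{u,w}$ the \emph{light} half $L_{u,w}$, and the other the \emph{heavy} half $H_{u,w}$. Thus $M_w=\bigcup_{u\to w}L_{u,w}$, which is empty if $w$ has no incoming arc.

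\paragraph{Keeping and passing.} For each arc $u\to w$, the goods of $E_{u,w}$ start at $u$. The agents take one turn each, in topological order. On its turn, agent $u$ gathers the parcels it has received and the light halves of its outgoing arcs into one \emph{pile} $D_u$. The goods at $u$ are now partitioned into $D_u$ and the heavy halves $H_{u,w}$ with $u\to w$. Agent $u$ keeps its favourite among these bundles. It then sends a \emph{parcel} $P_{u,w}$ along each arc $u\to w$. This parcel is $H_{u,w}$, unless $u$ kept $H_{u,w}$, in which case it is $D_u$. Algorithm~\ref{alg:pass} gives the formal description.

\begin{algorithm}[ht]
\caption{Keep-and-Pass}
\label{alg:pass}
\begin{algorithmic}[1]
\REQUIRE Multi-graph $G$ with monotone valuations, and a directed skeleton satisfying~\eqref{eq:single}.
\ENSURE EFX allocation $A$.
\STATE Find the light half $L_{u,w}$ and the heavy half $H_{u,w}$ for every arc $u\to w$ \label{line:halves}
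\FOR{each vertex $u$, in topological order}
    \STATE $D_u=\bigcup_{y\to u}P_{y,u}\;\cup\;\bigcup_{u\to w}L_{u,w}$
    \STATE $A_u=D_u$, and $P_{u,w}=H_{u,w}$ for every arc $u\to w$
    \IF{$v_u(P_{u,w})>v_u(A_u)$ for some arc $u\to w$}
        \STATE Swap $A_u$ with a parcel $P_{u,w}$ of greatest value to $u$
    \ENDIF
\ENDFOR
\RETURN $A$
\end{algorithmic}
\end{algorithm}

Every good at $u$ is either kept by $u$ or sent to an agent whose turn is still to come. Hence $A$ allocates all the goods, and each good travels along a directed path from its starting vertex to its final owner. We call this path, which may have length zero, the \emph{route} of the good. For every agent $z$,
\begin{align}
v_z(A_z) &\ge v_z(P_{z,w}) \quad\text{for every arc } z\to w, \label{eq:out}\\
v_z(A_z) &\ge v_z(D_z)\ \ge\ v_z(M_z). \label{eq:in}
\end{align}
Inequality~\eqref{eq:out} and the first inequality in~\eqref{eq:in} hold because $z$ keeps its favourite bundle. For the last inequality, each parcel $P_{y,z}$ is either $H_{y,z}$ or $D_y\supseteq L_{y,z}$. So $D_z$ contains a half from every arc into $z$, and $M_z$ is a least valuable union of this kind.

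\begin{theorem}\label{thm:single}
Under~\eqref{eq:single}, Algorithm~\ref{alg:pass} returns an EFX allocation for all monotone valuations. For cancellable valuations, it can be implemented in polynomial time.
\end{theorem}

\begin{proof}
Fix distinct agents $z$ and $x$, and let $B=A_x\cap E_z$, so that $v_z(A_x)=v_z(B)$. Each good in $B$ starts either at $z$ or at a vertex $y$ with $y\to z$.

\medskip
\noindent\emph{Case 1: there is a directed path $\pi$ from $z$ to $x$.} Let $z\to w$ be its first arc. By~\eqref{eq:single}, the only directed path from $z$ to $x$ is $\pi$, and for an arc $y\to z$, the only directed path from $y$ to $x$ is that arc followed by $\pi$. So the route of every good in $B$ uses the arc $z\to w$. That is, $B\subseteq P_{z,w}$, and $v_z(A_x)\le v_z(A_z)$ by~\eqref{eq:out}.

\medskip
\noindent\emph{Case 2: there is no directed path from $z$ to $x$.} Then no good in $B$ was ever at $z$, and so $B\subseteq\bigcup_{y\to z}E_{y,z}$. If $B\subseteq M_z$, then $v_z(A_x)\le v_z(A_z)$ by~\eqref{eq:in}. Otherwise $B$ contains a good from some heavy half $H_{y,z}$. This half was not sent to $z$, so $y$ kept it. Hence $x=y$ and $A_x=H_{y,z}$. Since $(L_{y,z},H_{y,z})$ is a cut for $v_z$, for every $g\in A_x$ we get from~\eqref{eq:in} that
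\[
v_z(A_x\setminus\{g\})\ \le\ v_z(L_{y,z})\ \le\ v_z(M_z)\ \le\ v_z(A_z).
\]
Thus $A$ is EFX.

\medskip
For the running time, only Line~\ref{line:halves} needs comment. If the valuations are cancellable, Proposition~\ref{prop:cut} finds the cuts, and we may take $L_{u,w}$ to be a half of $E_{u,w}$ of least value to $w$. Indeed, by~\eqref{eq:cancel}, changing any selection into this one, an arc at a time, never raises the value of the union.
\end{proof}

\section{EFX Allocations in $t$-Coloured Multi-graphs of Girth at Least $2t-1$}
\label{sec:colour}

It remains to direct the skeleton. That a colouring of a graph of large girth gives~\eqref{eq:single} is known in graph theory; see Gir\~ao et al.~\cite[Lemma~10]{GIP+22}, and also Hartmann and Muluk~\cite{HM23}. We include the argument. As in~\cite{BP24}, the colouring is part of the input.

\begin{theorem}\label{thm:main}
Let $G$ be a multi-graph of girth at least $2t-1$, given with a proper $t$-colouring. For monotone valuations, $G$ has an EFX allocation. For cancellable valuations, one can be computed in polynomial time.
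\end{theorem}

\begin{proof}
Number the colours $1,\dots,t$, and direct each edge of the skeleton from its lower colour to its higher colour. There is no directed cycle, and every directed path has at most $t-1$ arcs. If two distinct directed paths had the same first and last vertices, their union would contain a cycle of the skeleton with at most $2t-2$ edges, which the girth forbids. So~\eqref{eq:single} holds, and Theorem~\ref{thm:single} applies.
\end{proof}

For $t=2$ the girth condition is vacuous, and the colouring can be found in linear time. Theorem~\ref{thm:main} therefore covers all bipartite multi-graphs, including multi-trees and even multi-cycles. With $t=3$, it covers odd multi-cycles of length at least $5$.

\section{Conclusion}

The theorem of Bhaskar and Pandit follows from two inequalities: an agent likes its bundle at least as much as each parcel it sends, and at least as much as the union of the light halves on its incoming arcs. Uniqueness of paths is used only in Case~1, to place all the relevant goods in a single parcel. No way of directing a triangle satisfies~\eqref{eq:single}, and our argument does not recover the more general theorems of~\cite{AAMM25,AAM+26}. It would be interesting to know whether they too can be proved with a single pass over the agents.

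\end{document}
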